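\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\supp{\mathrm{supp}\,}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\begin{document}

\title{The exact order of G\^ateaux smoothness\\ of $\ell_r$ and of Orlicz sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\ge2$ be an integer and let $X$ be a Banach space that does not contain $c_0$. We prove that if $X$ has a continuous $p$-times G\^ateaux differentiable bump function (equivalent norm), then it has a bump function (equivalent norm) with Lipschitz Fr\'echet derivative of order $p-1$. For separable spaces the converse holds too.

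Consequently, if $r$ is not an even integer, the exact order of G\^ateaux smoothness of the separable spaces $\ell_r$ and $L_r$ is the integer part of $r$.

A relative version of the argument gives the exact order of G\^ateaux smoothness of $h_M(\Gamma)$ for every Orlicz function $M$ and every infinite set $\Gamma$, countable or not.
\end{abstract}

\noindent\textbf{2020 Math Subject Classification: 46B03, 46B20, 46B45, 46G05}

\section{Introduction}

The best order of Fr\'echet smoothness of the spaces $\ell_r$ has been known since the papers of Kurzweil \cite{K} and of Bonic and Frampton \cite{BF}, see \cite{DGZ,HJ}. For G\^ateaux smoothness of high order, sharp results have been confined mostly to nonseparable spaces. The spaces $\ell_r(\Gamma)$ and the Orlicz spaces $h_M(\Gamma)$ with uncountable $\Gamma$ were treated in \cite{T,MV,HT,MNZ}, and Ivanov, Troyanski and Zlateva \cite{ITZ} removed the $\Delta_2$-condition from the Orlicz case. They point out that the problem for countable $\Gamma$ is open even for $\ell_r$, $r>2$. Recently Nedelcheva and Zlatanov \cite{NZ} showed that for $2<r<3$ no equivalent \emph{Kadec} norm on $\ell_r$ is three times G\^ateaux differentiable. They left the case of an arbitrary norm open.

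Here we solve the problem for all Orlicz functions and all index sets. The answer involves the condition
\begin{equation}\label{eq:U}
 \sup\left\{\frac{M(uv)}{u^pM(v)}:\ u,v\in(0,1]\right\}<\infty .
\end{equation}
The lower Boyd index $\alpha_M$ is the supremum of the real $p$ satisfying \eqref{eq:U}, so \eqref{eq:U} holds for $p<\alpha_M$ and fails for $p>\alpha_M$.

\begin{theorem}\label{thm:orlicz}
Let $M$ be an Orlicz function, let $\Gamma$ be an infinite set and let $p\in\N$. The following are equivalent.
\begin{itemize}
\item[$\mathrm{(i)}$] $h_M(\Gamma)$ has a continuous $p$-times G\^ateaux differentiable bump.
\item[$\mathrm{(ii)}$] $h_M(\Gamma)$ has an equivalent $p$-times G\^ateaux differentiable norm.
\item[$\mathrm{(iii)}$] One of the following holds:
\begin{itemize}
\item[$\mathrm{(a)}$] $M$ is equivalent at zero to $t^q$ for some even integer $q$;
\item[$\mathrm{(b)}$] \eqref{eq:U} holds and $\lim_{t\to0}M(t)/t^p=0$;
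\item[$\mathrm{(c)}$] $M$ is equivalent at zero to $t^p$ and $\Gamma$ is countable.
\end{itemize}
\end{itemize}
\end{theorem}

For uncountable $\Gamma$ the implication (i)$\Rightarrow$(iii) is essentially the main result of \cite{ITZ}, see Proposition~3.1 and Lemma~4.1 there. (The even exponent must be allowed to differ from $p$, as $\ell_2(\Gamma)$ shows.) The positive results go back to \cite{T,MT,MNZ}. What is new is the necessity for countable $\Gamma$. It settles the problem mentioned above.

\begin{corollary}\label{cor:lr}
Let $r\in[1,\infty)$ not be an even integer, let $p\in\N$, and let $X$ be $\ell_r$ or any infinite-dimensional $L_r(\mu)$ with $\sigma$-finite $\mu$. Then $X$ has a continuous $p$-times G\^ateaux differentiable bump, or an equivalent $p$-times G\^ateaux differentiable norm, if and only if $p\le r$.
\end{corollary}

For example, $\ell_3$ has no equivalent four times G\^ateaux differentiable norm. Behind these statements is a result on general Banach spaces. It holds for real $p$ and needs only \emph{directional $p$-smoothness}, which for integer $p$ is weaker than $p$-times G\^ateaux differentiability. The definitions are in Section~\ref{sec:prelim}.

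\begin{theorem}\label{thm:general}
Let $p>1$, let $m$ be the largest integer less than $p$, and let $X$ be a Banach space with no subspace isomorphic to $c_0$. If $X$ has a continuous directionally $p$-smooth bump (respectively, equivalent norm), then $X$ has a bump (respectively, an equivalent norm) of class $C^{m,p-m}$.
\end{theorem}

The conclusion implies superreflexivity, so it fails in every space containing $c_0$, although $c_0$ has an equivalent $C^\infty$-smooth norm. The order of smoothness cannot be improved either, by part (a) of the next statement.

\begin{corollary}\label{cor:general}
Let $X$ be a Banach space.
\begin{itemize}
\item[$\mathrm{(a)}$] Let $X$ be separable and let $p\ge2$ be an integer. Then $X$ has a bump (an equivalent norm) of class $C^{p-1,1}$ if and only if $X\not\supset c_0$ and $X$ has a continuous $p$-times G\^ateaux differentiable bump (equivalent norm).
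\item[$\mathrm{(b)}$] If $X\not\supset c_0$ and $X$ has a continuous twice G\^ateaux differentiable bump, then $X$ is superreflexive.
\item[$\mathrm{(c)}$] If $X\not\supset c_0$ and $X$ has a continuous $p$-times G\^ateaux differentiable bump for every $p$, then $X$ has a separating polynomial.
\end{itemize}
\end{corollary}

Part (b) was known for spaces with the Radon-Nikod\'ym property \cite{MPVZ}. With no assumption on $X$, such a bump makes $X$ an Asplund space \cite{V}. For Fr\'echet smooth bumps, the role of $c_0$ was discovered by Fabian, Whitfield and Zizler \cite{FWZ}, and (c) is due to Deville \cite{D}.

Let us describe the method. The Baire theorem, applied to pairs formed by a point and a direction, gives uniform Taylor estimates for a continuous G\^ateaux smooth function $f$ on a dense open set. This is the analytic step in \cite{NZ}. The difficulty is that the points supplied by a variational principle may all lie outside that set. We apply the Baire theorem to every closed set, as in the classical proof of the Looman-Menchoff theorem, and so assign an ordinal to each point. Then we consider bounded sets defined by finitely many \emph{translates} of $f$. If the uniform estimates fail on such a set, a large finite difference of $f$ witnesses the failure. Adding this inequality to the definition of the set lowers the ordinals of all the points involved. At limit ordinals we need compactness, which comes from the following notion.

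\begin{definition}
A \emph{cube} in $X$ is a set $\{a+\sum_{i\in I}u_i:\ I\subset\N\text{ finite}\}$, where $a,u_i\in X$. A bounded set $A\subset X$ is \emph{cube-free} if $\|u_i\|\to0$ for every cube contained in $A$.
\end{definition}

\begin{fact}\label{fact:cube}
A cube contained in a cube-free set is relatively compact. If $X\not\supset c_0$, then every bounded subset of $X$ is cube-free.
\end{fact}

Indeed, sums of the $u_i$ over disjoint finite sets generate a smaller cube. Hence $\sup\{\|\sum_{i\in I}u_i\|:\min I>n\}\to0$, and the cube is totally bounded. The second assertion follows from the Bessaga-Pe\l czy\'nski theorem \cite{BP}, because $\sum u_i$ is weakly unconditionally Cauchy when the cube is bounded.

If $M$ fails the $\Delta_2$-condition, then $h_M$ contains $c_0$ and Theorem~\ref{thm:general} does not apply to it. However, the $\Delta_2$-condition with respect to a sequence, introduced in \cite{ITZ} after an idea of Leung \cite{L}, provides cube-free sets that are large enough for our purpose.

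Section~\ref{sec:prelim} contains the preliminaries. The main construction is in Section~\ref{sec:cell}, and Section~\ref{sec:c0} derives Theorem~\ref{thm:general} and Corollary~\ref{cor:general} from it. In Section~\ref{sec:nc} we obtain a necessary condition for smoothness of $h_M$. In Section~\ref{sec:reduce} we apply it to subspaces and finish the proof of Theorem~\ref{thm:orlicz}.

\section{Preliminaries}\label{sec:prelim}

All spaces are real, all polynomials are bounded, and $B_X$ is the closed unit ball of $X$. A \emph{bump} is a function $b:X\to\R$ for which $\{b\ne0\}$ is nonempty and bounded. Smoothness of a norm always refers to nonzero points.

As in \cite{ITZ}, a function $f:X\to\R$ is \emph{$p$-times G\^ateaux differentiable}, $p\in\N$, if for each $x$ there is a polynomial $P$ of degree at most $p$ such that $f(x+ty)=P(ty)+o(t^p)$ as $t\to0$, for every fixed $y$. The definitions by iterated derivatives imply this one, so our negative results hold for them as well.

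For real $p>1$ we always write $m$ for the largest integer less than $p$. We call $f$ \emph{directionally $p$-smooth} if for each $x$ there is a polynomial $P_x$ of degree at most $m$ such that
\begin{equation}\label{eq:dir}
 f(x+ty)=P_x(ty)+O(|t|^p)\quad\text{as }t\to0,\text{ for every fixed }y\in X.
\end{equation}
No uniformity in $x$ or $y$ is assumed. Both notions are preserved by composition with $C^\infty$ functions. In particular, bumps may be assumed bounded, and a smooth norm produces a smooth bump. A translate of a smooth bump restricts to a smooth bump on any given subspace.

A bump (a norm) is \emph{of class $C^{m,p-m}$} if it is $m$ times Fr\'echet differentiable and its $m$-th derivative is $(p-m)$-H\"older on $X$ (on the unit sphere). A norm of this class produces a bump of this class. Such a bump has uniformly continuous first derivative, and this forces $X$ to be superreflexive \cite[Theorem~V.3.2]{DGZ}. We also use that for odd $q$ there is no $C^q$-smooth bump on $\ell_q$, see \cite{K,BF}. A polynomial $Q$ is \emph{separating} if $Q(0)=0$ and $\inf_{\|x\|=1}Q(x)>0$.

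Let $Q$ be a polynomial of degree at most $m$, and let $|Q|\le\kappa$ on a ball of radius $d$ whose centre has norm at most $Rd$. Lagrange interpolation on lines, polarisation and rescaling give
\begin{equation}\label{eq:poly}
 \|D^jQ(0)\|\le C(m,R)\,\kappa\, d^{-j},\qquad 0\le j\le m.
\end{equation}

An \emph{Orlicz function} $M$ is even and convex, with $M(0)=0$ and $M(t)>0$ for $t\ne0$. Put $\sigma_M(x)=\sum_{\gamma\in\Gamma}M(x(\gamma))$. The space $h_M(\Gamma)$ consists of those $x$ for which $\sigma_M(cx)<\infty$ for all $c>0$, and its unit ball is $\{\sigma_M\le1\}$. The convex function $\sigma_M$ is continuous on it. We write $e_\gamma$ for the unit vectors and $h_M$ for $h_M(\N)$. Equivalence of $M$ to $t^q$ at zero means that $M(t)/t^q$ lies between two positive constants for small $t>0$. See \cite{LT} for details.

We need the following form of a lemma of Bonic and Frampton \cite{BF}. The proof uses the generalised Rademacher functions of \cite{AG}.

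\begin{lemma}\label{lem:bf}
Let $j\in\N$ and $\liminf_{t\to0+}M(t)/t^j=0$. Then $P(e_n)\to0$ for every $j$-homogeneous polynomial $P$ on $h_M$.
\end{lemma}
\begin{proof}
Otherwise we may assume that $P(e_n)\ge\varepsilon>0$ for infinitely many $n$. Given a small $t>0$, let $A$ consist of $[1/M(t)]$ such indices, so that $\|\sum_{n\in A}e_n\|\le1/t$. Let $\tilde P$ be the complexification of $P$, and let $\omega_n$ be independent and uniformly distributed on the $j$-th roots of unity. Then
$$
 \varepsilon\,[1/M(t)]\le\sum_{n\in A}P(e_n)=\mathbb{E}\,\tilde P\Big(\sum_{n\in A}\omega_ne_n\Big)\le Ct^{-j},
$$
which contradicts the assumption on $M$.
\end{proof}

\section{From directional to uniform estimates}\label{sec:cell}

In this section $X$ is any Banach space, $p>1$, and $f:X\to\R$ is continuous, directionally $p$-smooth and bounded on bounded sets. Define the numbers $c_i$ and the finite difference $\delta$ by
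$$
 \sum_{i=0}^{m+1}c_i\lambda^i=\prod_{j=0}^m(\lambda-2^{-j}),\qquad
 \delta(x,v)=\sum_{i=0}^{m+1}c_if(x+2^{-i}v).
$$
Note that $\sum_ic_i\pi(2^{-i}t)=0$ for every real polynomial $\pi$ of degree at most $m$. Balls are closed and have positive radius.

\begin{definition}
A set $A\subset X$ is \emph{tame} if there are a ball $B\subset X$ and $n\in\N$ such that
$$
 |\delta(x,ty)|\le nt^p\quad\text{for all }x\in A,\ y\in B,\ 0<t\le1/n.
$$
\end{definition}

Subsets of tame sets are tame. Although only the directions in $B$ are controlled, on a tame set $f$ satisfies Taylor estimates in all directions.

\begin{lemma}\label{lem:tame}
Let $A$ be bounded and tame. There is $C$ such that for all $x,x'\in A$ and $0\le j\le m$
\begin{equation}\label{eq:whitney}
 \|D^jP_x(0)\|\le C,\qquad \|D^jP_{x'}(0)-D^jP_x(x'-x)\|\le C\|x'-x\|^{p-j}.
\end{equation}
If $A$ is also open, then $f$ is $C^m$-smooth on $A$, and $f,Df,\dots,D^mf$ are bounded and $(p-m)$-H\"older on $A$.
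\end{lemma}
\begin{proof}
Let $B=y_0+rB_X$ and $n$ witness that $A$ is tame. Fix $x\in A$ and $y\in B$, and put
$$
 \phi_0(t)=f(x+ty)-P_x(ty),\qquad \phi_{j+1}(t)=\phi_j(t/2)-2^{-j}\phi_j(t),\quad 0\le j\le m.
$$
Then $\phi_{m+1}(t)=\delta(x,ty)$. By \eqref{eq:dir} each $\phi_j$ is $O(t^p)$ at zero. For $j\le m<p$ it follows that $2^{ji}\phi_j(2^{-i}t)\to0$ as $i\to\infty$, and hence
$$
 \phi_j(t)=-\sum_{i=0}^\infty2^{j(i+1)}\phi_{j+1}(2^{-i}t).
$$
Use this for $j=m,m-1,\dots,0$ and sum the geometric series. We get $C_1$, depending only on $n$ and $p$, such that
\begin{equation}\label{eq:cone}
 |f(x+ty)-P_x(ty)|\le C_1t^p,\qquad x\in A,\ y\in B,\ 0<t\le1/n.
\end{equation}
In particular the polynomials $P_x$, $x\in A$, are uniformly bounded on the ball $n^{-1}B$. By \eqref{eq:poly} this gives the first inequality in \eqref{eq:whitney}.

Let $d=\|x'-x\|>0$. If $d>r/(2n)$, the second inequality follows from the first. Otherwise put $t=2d/r\le1/n$. Every point $z\in x+ty_0+dB_X$ belongs both to $x+tB$ and to $x'+tB$, so \eqref{eq:cone} yields
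$$
 |P_{x'}(z-x')-P_x(z-x)|\le2C_1t^p.
$$
Thus $Q(v)=P_{x'}(v)-P_x(x'-x+v)$ is bounded by $2C_1(2d/r)^p$ on a ball of radius $d$ whose centre has norm at most $(1+2\|y_0\|/r)d$. Now \eqref{eq:poly} gives the second inequality.

Put $f_j(x)=D^jP_x(0)$, so that $f_0=f$. By \eqref{eq:whitney} all $f_j$ are bounded and $(p-m)$-H\"older on $A$. For $j<m$ we have $p-j>1$, so \eqref{eq:whitney} also gives $f_j(x')=f_j(x)+f_{j+1}(x)(x'-x)+o(\|x'-x\|)$. If $A$ is open, this means that $Df_j=f_{j+1}$.
\end{proof}

For $n\in\N$ let
$$
 Z_n=\{(z,y)\in X\times X:\ |\delta(z-sty,ty)|\le nt^p\text{ for all }0\le s\le1,\ 0<t\le1/n\}.
$$
These sets are closed and increase with $n$. The parameter $s$ is important: a large difference along a segment excludes \emph{every} point $z$ of that segment.

\begin{lemma}\label{lem:baire}
There are an ordinal $\alpha^*$ and an increasing family $(\Omega_\alpha)_{\alpha\le\alpha^*}$ of open sets such that $\Omega_0=\emptyset$, $\Omega_{\alpha^*}=X$, $\Omega_\alpha=\bigcup_{\beta<\alpha}\Omega_\beta$ for limit $\alpha$, and for each $\beta<\alpha^*$ there are a ball $B_\beta$ and $n_\beta\in\N$ with
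\begin{equation}\label{eq:layer}
 (\Omega_{\beta+1}\setminus\Omega_\beta)\times B_\beta\subset Z_{n_\beta}.
\end{equation}
\end{lemma}
\begin{proof}
The difference $\delta(z-sty,ty)$ involves the values of $f$ at the points $z+(2^{-i}-s)ty$, and it does not change if $f$ is replaced by $f-P_z(\cdot-z)$. By \eqref{eq:dir} it is $O(t^p)$, uniformly in $s\in[0,1]$. So $\bigcup_nZ_n=X\times X$.

If $\Omega_\beta\ne X$, apply the Baire theorem in $(X\setminus\Omega_\beta)\times X$. We get an open set $G$ that meets $X\setminus\Omega_\beta$, a ball $B_\beta$ and $n_\beta$ with $(G\setminus\Omega_\beta)\times B_\beta\subset Z_{n_\beta}$. Put $\Omega_{\beta+1}=\Omega_\beta\cup G$ and take unions at limit ordinals. The family increases strictly, so it reaches $X$.
\end{proof}

Now fix a closed set $S\subset X$ and an open set $U_0\subset\R$, and let
$$
 V_0=\{x\in S:\ f(x)\in U_0\}.
$$
For a nonempty finite set $H\subset X$ write $F_H(x)=(f(x+h))_{h\in H}\in\R^H$.

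\begin{definition}
A \emph{cell} is a nonempty subset of $V_0$ together with a representation
\begin{equation}\label{eq:cell}
 V=\{x\in X:\ x+K\subset S,\ F_H(x)\in U\},
\end{equation}
where $K,H\subset X$ are nonempty and finite, $0\in K$, and $U\subset\R^H$ is open. The sets $V+h$, $h\in H$, are the \emph{regions} of the cell.
\end{definition}

If $S=X$, a cell is just the open set $F_H^{-1}(U)$. The next proposition is the core of the paper.

\begin{proposition}\label{prop:cell}
If $V_0$ is nonempty and cube-free, then there is a cell all of whose regions are tame.
\end{proposition}
\begin{proof}
The \emph{rank} of a cell is the least $\alpha$ such that each of its regions is tame or contained in $\Omega_\alpha$. The set $V_0$ is a cell, so we may take a cell \eqref{eq:cell} of minimal rank $\alpha$. Assume that
$$
 H'=\{h\in H:\ V+h\text{ is not tame}\}
$$
is nonempty. Then $\alpha>0$. We will construct a cell of smaller rank.

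\medskip\noindent\textsc{Step 1.} \emph{There are $\beta<\alpha$, $\eta>0$ and a cell such that every region $A$ of it is tame or satisfies $A+\eta B_X\subset\Omega_{\beta+1}$.}

We adapt the compact variational argument of \cite{FWZ}. Fix $a\in V$ and an open set $U'\ni F_H(a)$ with $\overline{U'}\subset U$. Let $W_0$ be the cell obtained by replacing $U$ with $U'$. Then $a\in W_0$ and $\overline{W_0}\subset V$. Given $W_n\ni a$, choose $u_{n+1}\in W_n-a$ with
$$
 \|u_{n+1}\|\ge\tfrac12\sup\{\|x-a\|:\ x\in W_n\},
$$
and put $W_{n+1}=W_n\cap(W_n-u_{n+1})$. Again $a\in W_{n+1}$. If $K_n$ is the set of all sums $\sum_{i\in I}u_i$ with $I\subset\{1,\dots,n\}$, then
$$
 W_n=\{x:\ x+K_n\subset W_0\}.
$$
So $W_n$ is a cell, with $K+K_n$ and $H+K_n$ in place of $K$ and $H$.

The cube $\bigcup_n(a+K_n)$ lies in $W_0\subset V_0$. Hence $\|u_n\|\to0$ and the diameters of the $W_n$ tend to zero. By Fact~\ref{fact:cube} the closure $L$ of this cube is a compact subset of $V$. The compact set $L+H'$ lies in $\Omega_\alpha$. Therefore, whether $\alpha$ is a successor or a limit, there are $\beta<\alpha$ and $\eta>0$ with
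$$
 L+H'+2\eta B_X\subset\Omega_{\beta+1}.
$$
Take $n$ with $W_n\subset a+\eta B_X$, and consider a region $A=W_n+u+h$, where $u\in K_n$ and $h\in H$. If $h\notin H'$, then $A\subset V+h$ is tame. If $h\in H'$, then $A\subset L+H'+\eta B_X$, so $A+\eta B_X\subset\Omega_{\beta+1}$.

\medskip\noindent\textsc{Step 2.} \emph{There is a cell of rank at most $\beta$.}

Denote the cell from Step 1 by $Y_0$ and its regions by $Y_0+h_1,\dots,Y_0+h_l$. Fix $k\ge n_\beta$ with $B_\beta\subset k\eta B_X$. We define cells $Y_0\supset Y_1\supset\dots\supset Y_l$.

If $Y_{j-1}+h_j$ is tame, put $Y_j=Y_{j-1}$. Otherwise there are $y\in B_\beta$ and $0<t\le1/k$ for which the set
$$
 Y_j=\{x\in Y_{j-1}:\ |\delta(x+h_j,ty)|>kt^p\}
$$
is nonempty. This set is a cell: we add the vectors $h_j+2^{-i}ty$, $0\le i\le m+1$, to the set of translations. We claim that in this case
\begin{equation}\label{eq:drop}
 Y_j+h_j+sty\subset\Omega_\beta\quad\text{for all }s\in[0,1].
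\end{equation}
Let $x\in Y_j$ and $z=x+h_j+sty$. The region $Y_0+h_j$ is not tame and $\|sty\|\le\eta$, so $z\in\Omega_{\beta+1}$ by Step 1. On the other hand,
$$
 |\delta(z-sty,ty)|=|\delta(x+h_j,ty)|>kt^p,
$$
so $(z,y)\notin Z_k\supset Z_{n_\beta}$. By \eqref{eq:layer} we get $z\in\Omega_\beta$, which proves \eqref{eq:drop}.

Thus $Y_j+h_j$ is tame or lies in $\Omega_\beta$, and all regions added at stage $j$ lie in $\Omega_\beta$. Later stages only make these regions smaller. Hence $Y_l$ has rank at most $\beta<\alpha$, a contradiction.
\end{proof}

\section{Spaces that do not contain $c_0$}\label{sec:c0}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:general}}}]
In both cases we take $S=X$ and choose $f$ and $U_0$ so that $V_0$ is nonempty and bounded. By Fact~\ref{fact:cube} and Proposition~\ref{prop:cell} there is a bounded open cell $V=F_H^{-1}(U)$ with tame regions. By Lemma~\ref{lem:tame}, $F_H$ is $C^m$-smooth on $V$, and its derivatives of orders $0,\dots,m$ are bounded and $(p-m)$-H\"older there. Fix $a\in V$.

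\medskip\noindent\emph{Bumps.} Let $f$ be a bounded continuous directionally $p$-smooth bump and let $U_0=\R\setminus\{0\}$. Take $\theta\in C^\infty(\R^H)$ that vanishes outside a compact set $T\subset U$ and is nonzero at $F_H(a)$. Then $g=\theta\circ F_H$ vanishes outside the closed set $Z=F_H^{-1}(T)\subset V$. So $g$ is a $C^m$-smooth bump, and $D^mg$ is $(p-m)$-H\"older on $V$ by the chain rule.

If $x\in Z$ and $x'\notin V$, then by connectedness the segment $[x,x']$ contains a point $x''\in V\setminus Z$. We have $D^mg(x'')=0=D^mg(x')$ and $\|x-x''\|\le\|x-x'\|$. Hence the H\"older estimate holds on the whole of $X$.

\medskip\noindent\emph{Norms.} Let $\|\cdot\|$ be directionally $p$-smooth. Put $f=\psi(\|\cdot\|)$, where $\psi$ is a nonzero convex $C^\infty$ function that vanishes on $(-\infty,1]$, and let $U_0=(-1,1)$. For $h\in H$ let $\xi_h=Df(a+h)$ and
$$
 r_h(x)=f(a+h+x)-f(a+h)-\xi_h(x).
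$$
Since $f$ is convex, $r_h\ge0$. The function
$$
 \Psi(x)=\sum_{h\in H}\big(r_h(x)+r_h(-x)+\xi_h(x)^2\big)
$$
is continuous, convex and even, and $\Psi(0)=0$. If $\Psi(x)<2\varepsilon$, then
$$
 |f(a+h\pm x)-f(a+h)|\le2\varepsilon+\sqrt{2\varepsilon}\quad\text{for all }h\in H.
$$
Fix $\varepsilon>0$ so small that this implies $a\pm x\in V$. Then the open set $\{\Psi<2\varepsilon\}$ is bounded, and on it the derivatives of $\Psi$ up to order $m$ are bounded and $(p-m)$-H\"older.

The Minkowski functional $\nu$ of $\{\Psi\le\varepsilon\}$ is an equivalent norm, determined by $\Psi(x/\nu(x))=\varepsilon$. By convexity $D\Psi(x)x\ge\varepsilon$ whenever $\nu(x)=1$. The implicit function theorem shows that $\nu$ is $C^m$-smooth. On the unit sphere, $D^m\nu(x)$ is a polynomial expression in $x$, $1/(D\Psi(x)x)$ and $D\Psi(x),\dots,D^m\Psi(x)$. So it is $(p-m)$-H\"older there.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary~\ref{cor:general}}}]
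A bump of class $C^{p-1,1}$ makes $X$ superreflexive, so $X\not\supset c_0$. Together with Theorem~\ref{thm:general} this gives (b), and reduces (a) to the passage from $C^{p-1,1}$ to $p$-times G\^ateaux differentiability in separable spaces. For norms this is a theorem of Bedna\v{r}\'{\i}k \cite[Theorem~4.1]{Be}.

For a bump $b$ we use the convolution method of \cite{FWZ}. Let $(v_i)$ have dense span and let $\sum\|v_i\|$ be small. Let $\zeta_i$ be independent random variables with a $C^\infty$ density supported in $[-1,1]$. Then $g(x)=\mathbb{E}\,b(x+\sum\zeta_iv_i)$ is a bump of class $C^{p-1,1}$. For all $x$ and $n$ the map $D^{p-1}g$ is $C^\infty$-smooth on $x+\mathrm{span}\{v_1,\dots,v_n\}$, being a convolution with a smooth kernel there. A Lipschitz map whose directional derivatives at $x$ exist and are linear on a dense subspace is G\^ateaux differentiable at $x$. So $g$ is $p$-times G\^ateaux differentiable.

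For (c) we follow Deville \cite{D}. By (b), $X$ has some finite cotype $q$. Take an integer $p>q$ and a bump $g$ of class $C^{p-1,1}$ with $g(0)=1$ and $\{g\ne0\}\subset B_X$. Suppose that there is no separating polynomial. Considering sums of squares, we see that any finitely many polynomials vanishing at zero are simultaneously as small as we like at some unit vector. Fix a small $t>0$. By Taylor's formula we can choose inductively $v_n$ with $\|v_n\|=t$ and
$$
 |g(x\pm v_n)-g(x)|\le Ct^p\quad\text{for all }x=\sum_{i<n}\pm v_i,
$$
where $C$ depends only on $g$. For $n=[1/(2Ct^p)]$ all sums $\sum_{i\le n}\pm v_i$ lie in $B_X$. By cotype, $nt^q$ is bounded independently of $t$. This is impossible as $t\to0$.
\end{proof}

\section{Necessary condition for smoothness}\label{sec:nc}

\begin{proposition}\label{prop:nc}
Let $p>1$ and let $h_M$ have a continuous directionally $p$-smooth bump. Then either $M(t)=O(t^p)$ as $t\to0+$, or $M$ is equivalent at zero to $t^q$ for an even integer $q$.
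\end{proposition}
\begin{proof}
Let $q$ be the least integer in $[1,p)$ with $\liminf_{t\to0+}M(t)/t^q>0$, and let $q=p$ if there is no such integer. It suffices to prove that
\begin{equation}\label{eq:goal}
 M(t)=O(t^q)\quad\text{as }t\to0+.
\end{equation}
Indeed, if $q<p$, then \eqref{eq:goal} shows that $M$ is equivalent to $t^q$ and $h_M=\ell_q$. Theorem~\ref{thm:general} then gives a $C^m$-smooth bump on $\ell_q$ with $m\ge q$, so $q$ is even.

Assume that $\varphi(t)=M(t)/t^q$ is unbounded on $(0,1]$. As in \cite{ITZ}, choose $t_k\downarrow0$ with
$$
 \varphi(t_k)=\max\{\varphi(t):\ t_k\le t\le1\}\to\infty.
$$
If $c>1$ and $ct_k\le1$, then $M(ct_k)\le c^qM(t_k)$. So $s_c=\sup_kM(ct_k)/M(t_k)$ is finite. Let $(\tau_n)$ be a sequence of numbers $t_k$ in which each $t_k$ occurs infinitely often. Then
\begin{equation}\label{eq:rel}
 \sigma_M(cx)\le s_c\,\sigma_M(x)\quad\text{whenever }|x(n)|\in\{0,\tau_n\}\text{ for all }n.
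\end{equation}
For such vectors, $\sigma_M(x)<\infty$ implies $x\in h_M$, and $\sigma_M(x_i)\to0$ implies $\|x_i\|\to0$. Consider the closed set
$$
 S=\{x\in h_M:\ x(n)\in\{0,\tau_n\}\text{ for all }n\},\qquad d(x,x')=\sigma_M(x-x').
$$
Give $n\in\N$ the mass $M(\tau_n)$. The map $x\mapsto\supp x$ identifies $(S,d)$ with the sets of finite measure, the distance being the measure of the symmetric difference. Therefore $d$ is a complete metric and $\sigma_M$ is $d$-Lipschitz on $S$. By \eqref{eq:rel}, $d$-convergence implies norm convergence.

Let $f$ be a bounded continuous directionally $p$-smooth bump with $0\in\{f\ne0\}\subset B_{h_M}$, and let $V_0=\{x\in S:f(x)\ne0\}$. This set is cube-free. Indeed, on a cube in $V_0$ each coordinate takes at most two values, so the $u_i$ are disjointly supported. Hence
$$
 \sum_{i\le l}\sigma_M(u_i)=d\Big(a,\,a+\sum_{i\le l}u_i\Big)\le2\quad\text{for all }l,
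$$
and $\|u_i\|\to0$ by \eqref{eq:rel}.

Proposition~\ref{prop:cell} provides a cell \eqref{eq:cell} with tame regions. Let $E=\{x:x+K\subset S\}$, a closed subset of $S$. Take a $C^\infty$ function $\theta\ge0$ that vanishes outside $U$ and such that $g=\theta\circ F_H$ is positive at some point of $V$. The function
$$
 \Phi=1/g-2\sigma_M:\ E\to\R\cup\{+\infty\}
$$
is proper and $d$-lower semicontinuous. It is bounded below, because it is finite only at points of $V\subset B_{h_M}$. By the Ekeland Variational Principle \cite{E}, whose use on sets like $S$ was suggested in \cite{ITZ}, there is $x\in V$ with $g(x)>0$ and
\begin{equation}\label{eq:ek}
 \Phi(x')\ge\Phi(x)-d(x,x')\quad\text{for all }x'\in E.
\end{equation}

Fix $k$. The finitely many vectors $x+u$, $u\in K$, lie in $S$ and their coordinates tend to zero. So for all but finitely many $n$ with $\tau_n=t_k$ their $n$-th coordinates vanish. For these $n$ the point $x'=x+t_ke_n$ belongs to $E$, and \eqref{eq:ek} becomes
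$$
 1/g(x')-1/g(x)\ge M(t_k).
$$
Let $k$ be large. Since $F_H$ is continuous at $x$ and all $e_n$ have the same norm, $F_H(x')$ lies in a fixed neighbourhood of $F_H(x)$ on which $\theta>0$ and $1/\theta$ is Lipschitz. In particular $x'\in V$, so $x+h$ and $x'+h$ lie in the same tame region for each $h\in H$. By \eqref{eq:whitney} with $j=0$,
\begin{align*}
 M(t_k)&\le C\max_{h\in H}|f(x'+h)-f(x+h)|\\
 &\le C\max_{h\in H}|P_{x+h}(t_ke_n)-P_{x+h}(0)|+C't_k^p,
\end{align*}
with constants independent of $k$ and $n$. Let $n\to\infty$ with $\tau_n=t_k$. By Lemma~\ref{lem:bf} and the choice of $q$, the homogeneous parts of $P_{x+h}$ of positive degree less than $q$ tend to zero along $(e_n)$. The remaining parts contribute $O(t_k^q)$, uniformly in $n$. Thus $M(t_k)=O(t_k^q)$, which contradicts $\varphi(t_k)\to\infty$.
\end{proof}

\section{Reduction to subspaces}\label{sec:reduce}

As in \cite{HT,MNZ,ITZ}, we pass to subspaces generated by one vector. For $z\in h_M\setminus\{0\}$ put $N_z(t)=\sigma_M(tz)$. This is an Orlicz function, and the map $x\mapsto(x(i)z(n))_{i,n}$ embeds $h_{N_z}$ isometrically into $h_M(\N\times\N)=h_M$. We choose $z$ by a category argument.

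\begin{proposition}\label{prop:reduce}
Let $p>1$ and let $h_M$ have a continuous directionally $p$-smooth bump. If $M$ is not equivalent at zero to an even power of $t$, then \eqref{eq:U} holds.
\end{proposition}
\begin{proof}
We may assume that $M(1)=1$. Let $J$ be the set of even $q\in\N$ with $\liminf_{t\to0+}M(t)/t^q=0$. The set
$$
 G=\{z\in h_M\setminus\{0\}:\ \liminf_{t\to0+}N_z(t)/t^q=0\text{ for all }q\in J\}
$$
is a $G_\delta$. It is dense, because it contains all nonzero finitely supported vectors.

Let $z\in G$, and suppose that $N_z$ is equivalent to $t^q$ with $q$ even. Then $q\notin J$, and $M(z(n)t)\le N_z(t)$ gives $M(t)=O(t^q)$. So $M$ is equivalent to $t^q$, contrary to the assumption. Therefore Proposition~\ref{prop:nc}, applied to $h_{N_z}$, yields $N_z(t)=O(t^p)$. In other words, $G$ is covered by the closed convex symmetric sets
$$
 A_n=\{z\in h_M:\ \sigma_M(tz)\le nt^p\text{ for all }t\in(0,1]\},\qquad n\in\N.
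$$
By the Baire theorem some $A_n$ contains $\rho B_{h_M}$ with $0<\rho\le1$.

Let $v\in(0,1]$ and $l=[1/M(v)]\ge1/(2M(v))$. The vector $\rho v(e_1+\dots+e_l)$ has norm at most $\rho$, so $lM(t\rho v)\le nt^p$ for $t\in(0,1]$. This gives $M(uv)\le2n\rho^{-p}u^pM(v)$ for $0<u\le\rho$. For $\rho<u\le1$ the same inequality follows from $M(uv)\le M(v)$.
\end{proof}

For completeness we also prove the positive result that we need. It is a variant of the constructions in \cite{MT,MNZ}.

\begin{lemma}\label{lem:norm}
Let $p\in\N$. If \eqref{eq:U} holds and $\lim_{t\to0}M(t)/t^p=0$, then $h_M(\Gamma)$ has an equivalent $p$-times G\^ateaux differentiable norm for every $\Gamma$.
\end{lemma}
\begin{proof}
Let $\rho$ be a $C^\infty$ probability density supported in $[1/2,1]$, and let $N(t)=\int M(st)\rho(s)\,ds$. This is an Orlicz function with $M(t/2)\le N(t)\le M(t)$, so it defines an equivalent norm $\nu$ on $h_M(\Gamma)$. Differentiating $N(t)=t^{-1}\int M(s)\rho(s/t)\,ds$ for $t>0$, we get $|N^{(j)}(t)|\le C_jM(t)/t^j$. Hence $N\in C^p(\R)$, and its derivatives up to order $p$ vanish at zero. By \eqref{eq:U}, for each $R$ there is $C_R$ such that
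\begin{equation}\label{eq:dom}
 |N^{(j)}(s)|\,w^j\le C_RM(w),\qquad |s|\le w\le R,\quad 0\le j\le p.
\end{equation}

Given $x_1,\dots,x_l\in h_M(\Gamma)$ and $A\ge1$, apply \eqref{eq:dom} with $w=A\sum_i|x_i(\gamma)|$. It shows that the series defining $\sigma_N(\sum_ia_ix_i)$, and its termwise partial derivatives up to order $p$, converge uniformly for $|a_i|\le A$. So $\sigma_N$ is $C^p$-smooth on every finite-dimensional subspace, and its $j$-th derivative at $x$ is the form
$$
 (y_1,\dots,y_j)\mapsto\sum_\gamma N^{(j)}(x(\gamma))\,y_1(\gamma)\cdots y_j(\gamma).
$$
This form is bounded on the whole space. Indeed, if $\|y_i\|\le1/(2p)$, then $w=|x|+\sum_i|y_i|$ satisfies $\sigma_M(w)\le\frac12\sigma_M(2x)+\frac12$, and \eqref{eq:dom} applies again.

Finally, $\sigma_N(x/\nu(x))=1$, and by convexity the radial derivative of $\sigma_N$ is positive on $\{\sigma_N=1\}$. By the implicit function theorem, $t\mapsto\nu(x+ty)$ is $C^p$-smooth near zero for $x\ne0$. Its Taylor coefficients are built from the bounded forms above by finitely many algebraic operations, so they are bounded polynomials in $y$.
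\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:orlicz}}}]
The implication (ii)$\Rightarrow$(i) is clear.

(iii)$\Rightarrow$(ii). In case (a) the space is $\ell_q(\Gamma)$, whose canonical norm is $C^\infty$-smooth. Case (b) is Lemma~\ref{lem:norm}. In case (c) we may assume that $p$ is odd. Then we use Troyanski's theorem \cite{T} that $L_p(\mu)$, for odd $p$ and $\sigma$-finite $\mu$, has an equivalent $p$-times G\^ateaux differentiable norm.

(i)$\Rightarrow$(iii). Assume that (a) fails. Then \eqref{eq:U} holds: for $p=1$ by convexity, and for $p\ge2$ by Proposition~\ref{prop:reduce} applied to the subspace $h_M$ of $h_M(\Gamma)$. If $\liminf_{t\to0+}M(t)/t^p=0$, then by \eqref{eq:U} the limit is zero and (b) holds. Otherwise $M$ is equivalent to $t^p$, and $p$ is odd because (a) fails.

It remains to see that in the last case $\Gamma$ is countable. This is known \cite{MV,HT,ITZ}, and we recall the argument. Let $b$ be the given bump on $\ell_p(\Gamma)$ and let $\psi=b^{-2}$. By the Stegall Variational Principle \cite{S}, some linear perturbation of $\psi-\|\cdot\|_p^p$ attains its minimum at a point $x$ with $b(x)\ne0$. For $\gamma\notin\supp x$ this gives
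$$
 \psi(x+te_\gamma)+\psi(x-te_\gamma)-2\psi(x)\ge2|t|^p.
$$
By Lemma~\ref{lem:bf}, the Taylor terms of $\psi$ at $x$ of positive degree less than $p$ vanish at $e_\gamma$ for all but countably many $\gamma$. The terms of odd degree $p$ cancel. If $\Gamma$ were uncountable, the left-hand side would be $o(t^p)$ for some $\gamma\notin\supp x$, a contradiction.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary~\ref{cor:lr}}}]
The space $X$ contains $\ell_r$, so Theorem~\ref{thm:orlicz} with $M(t)=|t|^r$ shows that $p\le r$ is necessary. If $p<r$, the canonical norm is $C^p$-smooth \cite{BF}. If $p=r$, Troyanski's theorem \cite{T} applies.
\end{proof}

\end{document}
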